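\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title[Projective connections on Vaisman manifolds]{Holomorphic projective connections on compact Vaisman manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q30, 53B10, 53C55, 53C25}
\keywords{Vaisman manifold, Hopf manifold, Uniformization, Projective connection, Affine connection}

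\begin{document}

\begin{abstract}
We classify, in every dimension, the compact Vaisman manifolds which admit holomorphic projective or affine connections. The classification holds for all compact complex submanifolds of Hopf manifolds, and it extends the results of Inoue, Kobayashi and Ochiai on such surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the classification of compact complex manifolds with holomorphic affine or projective connections. For surfaces, this problem is solved by Inoue, Kobayashi and Ochiai \cite{IKO,KO1,KO2} (see also \cite{Kl,Du}). In higher dimensions, the known classifications assume the K\"ahler condition. A compact K\"ahler manifold with a holomorphic affine connection is finitely covered by a torus \cite{IKO}. K\"ahler--Einstein manifolds with holomorphic projective connections are determined in \cite{KO1}. In \cite{JR1,JR2}, Jahnke and Radloff treat projective threefolds and, for flat connections, projective manifolds of any dimension. For non-K\"ahler manifolds of dimension $\ge 3$, the problem is open.

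Among the non-K\"ahler surfaces with affine connections, we find the diagonal Hopf surfaces, the Kodaira surfaces and the properly elliptic surfaces. These are exactly the Vaisman surfaces \cite{Be}. Thus Vaisman manifolds are the first class to be examined in higher dimensions. Connections on Hopf manifolds are studied in \cite{OV3}, but we are not aware of a classification for Vaisman manifolds of any dimension $\ge 3$.

In this paper we give this classification. By a \emph{Hopf manifold} we mean the quotient of $\C^r\setminus\{0\}$ by a linear contraction. Every compact Vaisman manifold of dimension $\ge 3$ embeds holomorphically into a Hopf manifold, and so does every compact locally conformally K\"ahler manifold with potential of dimension $\geq 3$ \cite{OV1,OV2}. We only use such an embedding.

Let $\NN_q\subset \C^{q,1}$ be the set of negative vectors, $B^q=\NN_q/\C^*$ the unit ball and $\tau$ the tautological line bundle over $B^q$. We have $\tau^{q+1}=K_{B^q}$. An automorphism of $B^q$ lifts to $\tau$ uniquely up to a constant, and this constant has no effect on connections.

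\begin{thm}\label{main}
Let $M$ be a connected compact complex submanifold of a Hopf manifold with $\dim M=n+1\ge 2$. Then $M$ admits a holomorphic projective connection if and only if $M=\Lambda\backslash\widetilde M$, where the universal covering $\widetilde M$ and the covering group $\Lambda$ are of one of the following types.
\begin{enumerate}
\item[(I)] $\widetilde M=\C^n\times\C$, and $\Lambda$ consists of maps
\[
(z,w)\mapsto (Uz+b,\ w-\langle Uz,b\rangle+c),\qquad U\in U(n),\ b\in\C^n,\ c\in \C .
\]
\item[(II)] $\widetilde M$ is the universal covering of $\NN_n$, and $\Lambda$ consists of lifts of elements of $\C^*\cdot U(n,1)$.
\item[(III$_q$)] $0\le q\le n-1$, and $\widetilde M$ is the complement of the zero section in a holomorphic vector bundle $W$ of rank $n+1-q$ over $B^q$. The group $\Lambda$ consists of vector bundle automorphisms of $W$, covering automorphisms of $B^q$, which preserve a holomorphic connection on $W\otimes\tau$.
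\end{enumerate}
\end{thm}

The connection in Theorem \ref{main} is not assumed to be flat or invariant under the Lee flow, and no regularity is assumed on a Vaisman structure. Manifolds of type (III$_0$) are finitely covered by Hopf manifolds. Types (I) and (II) generalize Kodaira surfaces and properly elliptic surfaces. The types (III$_q$) with $q\ge1$ have no counterpart among surfaces, and each of them is realized by a Vaisman manifold (Example \ref{ex}). They are exactly what distinguishes projective connections from affine ones.

\begin{cor}\label{affine}
For $M$ as in Theorem \ref{main}, the following are equivalent:
\begin{enumerate}
\item $M$ admits a holomorphic affine connection.
\item $M$ admits a flat torsion-free holomorphic affine connection.
\item $M$ is of type {\rm (I)}, {\rm (II)} or {\rm (III$_0$)}.
\end{enumerate}
\end{cor}

We write $M$ as a quotient of a cone over a projective orbifold $X$. A projective connection gives an extension $E$ of the tangent bundle of $X$ together with an endomorphism $A$, and the eigenvalues of $A$ determine all Chern classes of $X$. If $K_X$ is nef, we obtain the equality in the Miyaoka--Yau inequality, and so $X$ is uniformized by $\C^n$ or $B^n$. If $K_X$ is not nef, we show that its nef threshold is the smallest eigenvalue of $A$. The associated contraction is then a fibration over a ball quotient. The separation of cases by Mori theory goes back to \cite{JR1}, where the argument for the non-nef case relies on rational curves on smooth varieties. We replace this argument by one using $A$, which works on orbifolds.

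In dimension three we obtain the same conclusion as for surfaces.

\begin{cor}\label{three}
A compact Vaisman threefold which admits a holomorphic projective connection admits a flat one.
\end{cor}

\section{Cones over projective orbifolds}

\subsection{Cones and submanifolds of Hopf manifolds}

Let $R=\bigoplus_{j\ge 0}R_j$ be a finitely generated normal graded domain with $R_0=\C$, and let $o\in \operatorname{Spec}R$ be the vertex. If $C=\operatorname{Spec}R\setminus\{o\}$ is smooth of dimension $\ge2$, we call $C$ a \emph{cone}. Denote by $\theta$ the holomorphic vector field generating the $\C^*$-action. A tensor has \emph{weight} $j$ if its Lie derivative along $\theta$ is $j$ times itself. A holomorphic function of negative weight is zero, and one of weight $0$ is constant.

The quotient $X=[C/\C^*]$ is a projective orbifold, and $C$ is the complement of the zero section in $L^{-1}$ for an ample orbifold line bundle $L$. We put $\ell=c_1(L)$. Vector bundles over $X$ are equivariant bundles over $C$, and their sections are the invariant sections. In other words, they are basic bundles over the Sasakian manifold $C/\R_{>0}$. We denote by $K_X$ the orbifold canonical bundle.

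Finite connected coverings of a cone are cones, and so are connected closed invariant submanifolds of dimension $\ge2$. When we pass to a covering we keep the vector field $\theta$, so weights may be rational.

The following is known \cite{OV1}. We include a proof in the form we need.

\begin{lemma}\label{cone}
Let $M$ be as in Theorem \ref{main}. Then $M=C/\langle\gamma\rangle$ for a cone $C$ with an effective $\C^*$-action and an automorphism $\gamma$ of $C$ commuting with this action.
\end{lemma}

\begin{proof}
Let $C\subset\C^r\setminus\{0\}$ be a component of the preimage of $M$. Since $C$ is not compact, $M=C/\langle g\rangle$ for a linear contraction $g$. By the Remmert--Stein theorem, $V=C\cup\{0\}$ is analytic. Let $I$ be its ideal at $0$. The Zariski closure $G$ of $\langle g\rangle$ is commutative. It preserves the image of $I$ in every jet space, and hence it preserves $I$.

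The group $G$ contains the semisimple part $g_s$. It also contains the real powers of $|g_s|$, since the absolute values of the eigenvalues satisfy all multiplicative relations satisfied by the eigenvalues. By rational approximation, $G$ contains a subgroup $\C^*$ acting on $\C^r$ with positive weights. Thus $I$ is generated by weighted homogeneous polynomials. Their zero set is $g$-invariant and agrees with $V$ near $0$, so it is $V$. We take the normalization of $V$ and divide $\C^*$ by the kernel of its action.
\end{proof}

\subsection{Uniformizations and contractions of orbifolds}

We recall the results on orbifolds which we use.

\begin{thm}\label{Yau}
Let $Z$ be a projective orbifold of dimension $d\ge1$ with a K\"ahler class $\kappa$ such that $c_1(Z)=-s\kappa$ with $s\ge0$. If $d\ge2$, assume that
\[
\bigl(2(d+1)c_2(Z)-d\,c_1(Z)^2\bigr)\kappa^{d-2}\le 0 .
\]
Then the unique K\"ahler--Einstein metric in $\kappa$ has constant holomorphic sectional curvature. The orbifold universal covering of $Z$ is $\C^d$ if $s=0$ and $B^d$ if $s>0$.
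\end{thm}

The metric exists by the theorem of Aubin and Yau \cite{Y}, which holds on orbifolds \cite{EK,BG}. The statement on the curvature follows from the formula of Chen and Ogiue \cite{CO}. A compact orbifold locally isometric to $\C^d$ or $B^d$ is a quotient of this space \cite[Chapter 13]{Thu}.

\begin{lemma}\label{Bochner}
Let $P$ be a line bundle over a projective orbifold $X$ of dimension $n$. Assume that $c_1(P)$ is represented by a semipositive form which is positive somewhere. Then $H^0(X,\Omega^j_X\otimes P^{-1})=0$ for $j<n$.
\end{lemma}

\begin{proof}
For a $P^{-1}$-valued $(j,0)$-form $\sigma$, the curvature term in the Bochner--Kodaira--Nakano identity is $\sum_J\bigl(\sum_{i\notin J}\epsilon_i\bigr)|\sigma_J|^2$, where the $\epsilon_i\geq0$ are the eigenvalues of the curvature of $P$. Hence a holomorphic $\sigma$ vanishes where the curvature is positive.
\end{proof}

The coarse space $|X|$ with the branch divisor $\Delta$ is a klt pair, and $K_X$ corresponds to $K_{|X|}+\Delta$. Hence the rationality theorem and the base point free theorem give the following \cite[Theorems 3.3 and 3.5]{KoM}.

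\begin{thm}\label{bpf}
If $K_X$ is not nef, there is a rational number $s>0$ such that $K_X+sL$ is nef and not ample. A multiple of $K_X+sL$ is the pull-back of an ample line bundle by a surjective morphism $f:X\to Y$ with connected fibers onto a normal projective variety.
\end{thm}

\begin{lemma}\label{fields}
If $K_X$ is nef, then every invariant holomorphic vector field on $C$ is a constant multiple of $\theta$.
\end{lemma}

\begin{proof}
Such vector fields form the Lie algebra of the linear algebraic group of graded automorphisms of $R$. If its dimension is greater than one, then $G=\mathbb G_a$ or $G=\mathbb G_m$ acts non-trivially on $(|X|,\Delta)$. Take an equivariant resolution $\nu:X'\to|X|$ on which the closures $\Gamma\cong\mathbb P^1$ of the general orbits are the general fibers of a morphism. Write $\nu^*(K_{|X|}+\Delta)=K_{X'}+\Delta'$. The divisor $\Delta'$ is invariant and its coefficients are less than $1$. It meets $\Gamma$ transversally and only at fixed points, of which there are at most two. Thus $(K_{X'}+\Delta')\cdot\Gamma<0$, a contradiction.
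\end{proof}

\section{Basic vector bundles over cones}

\subsection{Invariant connections}

Let $\rho:C\to\R_{>0}$ be the squared norm of a Hermitian metric on $L^{-1}$ such that $\omega=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\log\rho$ is a K\"ahler form on $X$. Put $\eta_\theta=\partial\log\rho$. Then $\eta_\theta(\theta)=1$ and $-\frac{\sqrt{-1}}{2\pi}\bar\partial\eta_\theta=\omega\in\ell$.

Let $\EE$ be a holomorphic vector bundle over $X$, and let $\nabla$ be an invariant holomorphic connection on its pull-back to $C$. We define the \emph{residue} $A\in H^0(X,\operatorname{End}\EE)$ by $\nabla_\theta s=As$ for invariant local sections $s$. Then $\nabla-\eta_\theta\otimes A$ descends to a connection of type $(1,0)$ over $X$. The $(1,1)$-part of its curvature, multiplied by $\frac{\sqrt{-1}}{2\pi}$, is $\omega\otimes A$. Since $X$ is K\"ahler, the Chern classes can be computed from this part in Dolbeault cohomology \cite{At}. In particular,
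\begin{equation}\label{res}
c_1(\EE)=(\tr A)\,\ell .
\end{equation}
For scalar $A$, this is the twist by a multiple of the contact form which Kasuya and Miyatake use to shift basic Chern classes \cite[Example 3.1]{KM}.

The next proof follows the slope argument of Biswas \cite{Bi}.

\begin{prop}\label{Fano}
Assume that $c_1(X)$ is a positive multiple of $\ell$. Then $\pi_1(C)$ is finite. If the residue of $\nabla$ has the single eigenvalue $\mu$, then the pull-back of $\EE$ to the universal covering $\widetilde C$ has a holomorphic frame consisting of sections of weight $-\mu$.
\end{prop}

\begin{proof}
By Yau's theorem, $\ell$ contains a K\"ahler metric of positive Ricci curvature. By Myers' theorem, the orbifold fundamental group of $X$ is finite. As $\ell\neq0$, the group $\pi_1(C)$ is finite too (see \cite[Section 7.5]{BG}).

We use slopes with respect to $\ell$. Harder--Narasimhan filtrations and the additivity of $\mu_{\max}$ under tensor products are available on projective orbifolds (see \cite{GT}). By the positivity of the Ricci curvature, all nonzero subsheaves of $\Omega^1_X$ and $\Omega^2_X$ have negative slope. As bundles over $X$, the bundle $\Omega^1_C$ is an extension of $\OO_X$ by $\Omega^1_X$, and $\Omega_C^2$ is an extension of $\Omega^1_X$ by $\Omega_X^2$. Hence $\mu_{\max}(\Omega^1_C)\le0$ and $\mu_{\max}(\Omega^2_C)<0$.

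Let $\EE'\subset\EE$ be the maximal destabilizing subsheaf. The second fundamental form $\EE'\to(\EE/\EE')\otimes\Omega^1_C$ vanishes by comparison of slopes. Thus $\EE'$ is preserved by $\nabla$, and so it is a subbundle. By \eqref{res}, it has the same slope as $\EE$. Hence $\EE$ is semistable, and the curvature $\EE\to\EE\otimes\Omega^2_C$ vanishes.

A finite covering of $\C^*$ acts on the space of parallel sections over $\widetilde C$, so this space has a basis of homogeneous sections. The Lie derivative along $\theta$ of a parallel section $\sigma$ is $-A\sigma$. Therefore all the weights are $-\mu$.
\end{proof}

We combine this with Hochster's solution of the graded Zariski--Lipman conjecture \cite{Ho}. It says that $R$ is a polynomial ring if its module of derivations is free.

\begin{lemma}\label{Hochster}
If the tangent bundle of a cone $C$ has a frame of homogeneous holomorphic vector fields, then $C=\C^d\setminus\{0\}$ with a linear action, and every member of the frame has negative weight.
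\end{lemma}

\begin{proof}
By normality, the frame is a basis of the module of derivations, so $R$ is a polynomial ring. The frame extends to a frame at the origin. A vector field of non-negative weight vanishes there.
\end{proof}

\subsection{The bundle associated with a projective connection}\label{setup}

Two torsion-free connections are projectively equivalent if their difference is $(v,v')\mapsto\phi(v)v'+\phi(v')v$ for a $1$-form $\phi$. A \emph{holomorphic projective connection} is given by local torsion-free holomorphic affine connections which are projectively equivalent on overlaps.

We use the following classical description due to Thomas \cite{Th} (see also \cite{Ar}). Let $C$ be a complex manifold of dimension $n+1\geq 2$. Let $\widehat C$ be the complement of the zero section in $K_C$, and let $e$ be $n+2$ times its fiberwise Euler field. A holomorphic projective connection on $C$ determines canonically a $\C^*$-invariant torsion-free holomorphic affine connection $\widehat\nabla$ on $\widehat C$ with $\widehat\nabla e=\id$. Conversely, consider any principal $\C^*$-bundle with an invariant torsion-free holomorphic connection satisfying $\widehat\nabla e=\id$ for a generator $e$ of the action. Such a connection induces a projective connection on the base.

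From now on, $M=C/\langle\gamma\rangle$ is as in Lemma \ref{cone} and has a holomorphic projective connection. Such connections form an affine space. Averaging the pull-back to $C$ over $S^1\subset\C^*$, we obtain one which is invariant under both $\C^*$ and $\gamma$. Let $\widehat\nabla$ be its Thomas connection. We denote the natural lift of $\theta$ to $\widehat C$ by the same letter.

The manifold $\widehat C$ is the principal $(\C^*)^2$-bundle over $X$ associated with $L^{-1}$ and $K_X$. Its invariant vector fields are the sections of a bundle $E$ of rank $n+2$ over $X$, and we have
\[
0\longrightarrow\OO_X e\oplus\OO_X\theta\longrightarrow E\longrightarrow TX\longrightarrow0,\qquad E/\OO_Xe=TC .
\]
Define $A=\widehat\nabla\theta\in H^0(X,\operatorname{End}E)$. Since $\widehat\nabla$ is torsion-free, every invariant local vector field $s$ satisfies
\begin{equation}\label{basic}
\widehat\nabla_es=s,\qquad \widehat\nabla_\theta s=As,\qquad\text{and in particular}\quad Ae=\theta .
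\end{equation}

The eigenvalues of $A$ are constant. Let $E=\bigoplus_\mu E_\mu$ be the decomposition into generalized eigenbundles. We write $r_\mu=\rk E_\mu$, denote the projections by $\pi_\mu$, and put $e_\mu=\pi_\mu e$. For $t\in\C$, define
\[
u_t=\frac{c_1(X)}{n+2}+t\,\ell .
\]

\begin{lemma}\label{Chern}
We have $c(E_\mu)=(1+u_\mu)^{r_\mu}$. The eigenvalues of $A$ are rational, and $\tr A=0$.
\end{lemma}

\begin{proof}
A Hermitian metric on $K_X$ gives an invariant $(1,0)$-form $\eta_e$ on $\widehat C$ such that $\eta_e(e)=1$ and $\eta_e(\theta)=0$, and such that $\alpha=-\frac{\sqrt{-1}}{2\pi}\bar\partial\eta_e$ represents $u_0$. By \eqref{basic},
\[
\pi_\mu\widehat\nabla-\eta_e\otimes\id-\eta_\theta\otimes A
\]
descends to a connection on $E_\mu$ over $X$. The $(1,1)$-part of its curvature, multiplied by $\frac{\sqrt{-1}}{2\pi}$, is $\alpha\otimes\id+\omega\otimes A$. This gives the formula. Since $c_1(E_\mu)$ is rational and $\ell\ne0$, the number $\mu$ is rational. Finally, $c_1(X)=c_1(E)=c_1(X)+(\tr A)\ell$.
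\end{proof}

\begin{prop}\label{big}
Let $\mu<0$ be an eigenvalue of $A$. Assume that $-u_\mu$ is represented by a semipositive form which is positive somewhere. Then $c_1(X)$ is a negative multiple of $\ell$, and $\ell$ contains a K\"ahler metric of constant negative holomorphic sectional curvature.
\end{prop}

\begin{proof}
Put $r=r_\mu$. Since $\tr A=0$, there is a positive eigenvalue, and so $r\le n+1$. Let $k$ be the generic rank of the subsheaf of $E_\mu$ generated by $\pi_\mu e$ and $\pi_\mu\theta$. We regard $\det E_\mu^*$ as a subbundle of $\bigwedge^rE^*$ by means of $\pi_\mu$. Contract it with $k$ of the sections $e,\theta$ whose projections are generically independent. The result is nonzero and is annihilated by both $e$ and $\theta$. Thus we obtain a nonzero homomorphism $\det E_\mu^*\to\Omega_X^{r-k}$. By Lemma \ref{Bochner}, $r-k=n$, and so $k\le1$.

Let $E'$ be the sum of the other eigenbundles. If $k=0$, then $E'$ has rank two and contains $e$ and $\theta$. If $k=1$, then $E'$ has rank one, and $\pi_\mu\theta=Ae_\mu$ is generically proportional to $e_\mu$. In this case $Ae_\mu=\mu e_\mu$, so $\theta-\mu e$ is a nowhere vanishing section of $E'$. In both cases $E'$ is trivial, and so are its direct summands.

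Hence $u_\nu=0$ for a positive eigenvalue $\nu$. This gives $c_1(X)=-(n+2)\nu\ell$ and $c(X)=(1+u_\mu)^r$ with $u_\mu=(\mu-\nu)\ell$. We have
\[
2(n+1)c_2(X)-n\,c_1(X)^2=r(r-n-1)(\mu-\nu)^2\ell^2 .
\]
Since $r\le n+1$, Theorem \ref{Yau} applies.
\end{proof}

\section{Nef canonical bundles and uniformizations}

We keep the notation of Section \ref{setup}.

\subsection{Uniformizations of the orbifold}

\begin{prop}\label{nef}
If $K_X$ is nef, then $c_1(X)$ is a non-positive multiple of $\ell$, and $\ell$ contains a K\"ahler metric of constant holomorphic sectional curvature.
\end{prop}

\begin{proof}
If $A$ has a negative eigenvalue $\mu$, then $-u_\mu$ is ample, and we apply Proposition \ref{big}. Otherwise $A$ is nilpotent by Lemma \ref{Chern}.

In the latter case, Lemma \ref{fields} shows that $H^0(X,E)$ is spanned by $e$ and $\theta$. Hence $A$ preserves this plane, and $A\theta=A^2e=0$. Thus $A$ induces a nilpotent endomorphism $A'$ of $TX$. The smooth section $\sigma=\eta_\theta\circ A-\eta_e$ of $E^*$ vanishes on $e$ and $\theta$, so it is a $(1,0)$-form on $X$. We have
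\[
-\tfrac{\sqrt{-1}}{2\pi}\bar\partial\sigma=\omega_{A'}-\alpha,
\]
where $\omega_{A'}(v,\bar v')=\omega(A'v,\bar v')$ for $v,v'$ of type $(1,0)$. By Stokes' theorem,
\[
\int_X\alpha\wedge\omega^{n-1}=\int_X\omega_{A'}\wedge\omega^{n-1}=\frac{\tr A'}{n}\int_X\omega^n=0 .
\]
So the nef class $K_X$ has degree zero, and it is numerically trivial. By Lemma \ref{Chern}, $c(X)=(1+u_0)^{n+2}=1$. We apply Theorem \ref{Yau} with $s=0$.
\end{proof}

\subsection{Uniformizations of the cone}

We now lift the uniformization from $X$ to $M$. The corresponding passage for Sasakian manifolds is given in \cite[Section 4]{KM}.

\begin{thm}\label{nefthm}
If $K_X$ is nef, then $M$ is of type {\rm (I)} or {\rm (II)}.
\end{thm}

\begin{proof}
We choose $\rho$ so that $\omega$ is the metric in Proposition \ref{nef}. The automorphism $\gamma$ induces an automorphism of $X$ preserving $\ell$. It preserves $\omega$ by uniqueness, and so it multiplies $\rho$ by a constant.

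The orbifold universal covering $\widetilde X$ is $\C^n$ or $B^n$, and the pull-back of $C$ to $\widetilde X$ is a trivial principal bundle. Hence $\widetilde M=\widetilde X\times\C$, with coordinates $(z,w)$ such that $\theta=\partial/\partial w$. Adding a holomorphic function of $z$ to $w$, we can assume that
\[
\log\rho=2\operatorname{Re}w+|z|^2\qquad\text{or}\qquad\log\rho=2\operatorname{Re}w-\kappa\log(1-|z|^2),
\]
respectively, where $\kappa>0$. Every element of $\Lambda=\pi_1(M)$ has the form $(z,w)\mapsto(\phi(z),w+\psi(z))$ with an isometry $\phi$, and it changes $\log\rho$ by a constant.

In the first case, $\phi(z)=Uz+b$, and $\psi(z)+\langle Uz,b\rangle$ has constant real part. This is type (I).

In the second case, $y=e^{-w/\kappa}(z,1)$ defines the universal covering $\widetilde M\to\NN_n$, and $-\langle y,y\rangle=\rho^{-1/\kappa}$. Let $g\in U(n,1)$ induce $\phi$. Then the given element transforms $y$ into $\chi(z)gy$ for a holomorphic function $\chi$ of constant modulus. Thus $\chi$ is constant, and this is type (II).
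\end{proof}

\section{Fibrations and uniformizations}

\subsection{The nef threshold}

Assume that $K_X$ is not nef. By Theorem \ref{bpf}, there is a rational number $\lambda<0$ such that $-u_\lambda$ is nef and not ample. Moreover $-u_\lambda=f^*h$ for a morphism $f:X\to Y$ with connected fibers and an ample class $h$ on $Y$. Put $q=\dim Y$ and $p=n-q$. Denote by $\bar f:C\to Y$ the composite map.

Let $U=f^{-1}(Y')$ for a small connected open set $Y'\subset Y$. For a sufficiently divisible $m$, the line bundle $K_X^m\otimes L^{-m(n+2)\lambda}$ is the pull-back of a line bundle over $Y$, and so it has a nowhere vanishing section over $U$. This section is a homogeneous function $\varphi$ on $\widehat C|_U$. The form $\xi=-\frac{1}{m(n+2)}\,d\log\varphi$ is a holomorphic section of $E^*|_U$ with
\begin{equation}\label{xi}
\xi(e)=1,\qquad\xi(\theta)=\lambda .
\end{equation}
Two choices of $\xi$ differ by the differential of a function on $Y'$.

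\begin{prop}\label{threshold}
The number $\lambda$ is the smallest eigenvalue of $A$, and $p\ge1$.
\end{prop}

\begin{proof}
Since $-u_\lambda$ is not ample, we can choose $U$ containing a compact curve $\Gamma$. Suppose that $A-\lambda$ is invertible, and put $\xi'=\xi\circ(A-\lambda)^{-1}$. By \eqref{basic} and \eqref{xi}, we have $\xi'(\theta-\lambda e)=\xi(e)=1$ and $\xi(\theta-\lambda e)=0$. Hence the holomorphic form $\xi''=\xi'-\xi'(e)\xi$ satisfies $\xi''(e)=0$ and $\xi''(\theta)=1$. Then $\eta_\theta-\xi''$ is a $(1,0)$-form on $U$, and its $\bar\partial$ is a nonzero multiple of $\omega$. This gives $\int_\Gamma\omega=0$, a contradiction. Thus $\lambda$ is an eigenvalue.

If there is an eigenvalue $\mu<\lambda$, then $-u_\mu$ is ample. If $p=0$, then $-u_\lambda$ is represented by a semipositive form which is positive somewhere. In both cases $K_X$ is ample by Proposition \ref{big}, contrary to our assumption.
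\end{proof}

Put $E_+=\bigoplus_{\mu>\lambda}E_\mu$, with the projection $\pi_+:E\to E_+$. By \eqref{basic} and \eqref{xi}, the connection $\pi_\mu(\widehat\nabla-\xi\otimes\id)$ descends to an invariant holomorphic connection on $E_\mu$ over $C|_U$. Its residue is $A-\lambda$. Thus Proposition \ref{Fano} gives the following.

\begin{lemma}\label{frames}
Let $C_F$ be a cone contained in a fiber of $\bar f$, and assume that $c_1([C_F/\C^*])$ is a positive multiple of $\ell$. Then, over the universal covering of $C_F$, the bundle $E_\mu$ has a frame of weight $\lambda-\mu$.
\end{lemma}

\begin{prop}\label{foliation}
The section $e_\lambda$ vanishes nowhere, $r_\lambda=q+1$, and $E_+$ maps isomorphically onto an integrable subbundle $\GG\subset TC$ containing $\theta$. The leaves of $\GG$ are the fibers of $\bar f$ with their reduced structure. The universal covering of every leaf is $\C^{p+1}\setminus\{0\}$ with a linear action.
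\end{prop}

\begin{proof}
Let $C_F$ be a general fiber of $\bar f$, and let $F=[C_F/\C^*]$. It is smooth and its normal bundle $N$ is equivariantly trivial. Since $u_\lambda|_F=0$, we have $c_1(F)=-(n+2)\lambda\ell$, and so Lemma \ref{frames} applies. As $E_+$ has a frame of negative weights over $\widetilde C_F$, every homomorphism $E_+|_F\to\OO_F$ is zero.

In particular, $\xi$ vanishes on $E_+$ along the general fibers in $U$, and hence on all of $U$. Thus $\xi(e_\lambda)=1$. The sets $U$ cover $X$, so $e_\lambda$ vanishes nowhere. Therefore $E_+$ maps isomorphically onto a subbundle $\GG$ of $TC=E/\OO_Xe$, and
\begin{equation}\label{normal}
TC/\GG=E_\lambda/\OO_Xe_\lambda .
\end{equation}

For the same reason, the surjection $E|_F\to N$ vanishes on $E_+$. Its kernel is $E_+\oplus E^0$, where $E^0=\ker(E_\lambda|_F\to N)$ contains $e_\lambda$. We have $TC_F=(E_+\oplus E^0)/\OO_Fe$. Over $\widetilde C_F$, the bundles $E_\lambda$ and $N$ have frames of weight $0$, and in these frames the map $E_\lambda\to N$ and the section $e_\lambda$ are constant. Hence $T\widetilde C_F$ has a homogeneous frame with $\rk E^0-1$ members of weight $0$. By Lemma \ref{Hochster}, $\rk E^0=1$. Thus $r_\lambda=q+1$, and $\GG=TC_F$ along $C_F$. By continuity, $\GG$ is integrable and contains $\theta$, and $\bar f$ is constant on its leaves.

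Since $\theta$ is a nowhere vanishing section of $\GG\cong E_+$, Lemma \ref{Chern} gives
\[
0=c_{p+1}(E_+)=\prod_{\mu>\lambda}u_\mu^{r_\mu}.
\]
On a fiber of $f$, we have $u_\mu=(\mu-\lambda)\ell$, and so the right-hand side is a positive multiple of $\ell^{p+1}$. Hence no fiber of $f$ has dimension greater than $p$. Each fiber of $\bar f$ is then a connected union of leaves and has the dimension of a leaf. Thus it is a single leaf.

An arbitrary leaf is a cone with tangent bundle $E_+$. The first Chern class of its quotient by $\C^*$ is $\sum_{\mu>\lambda}r_\mu(\mu-\lambda)\ell$. The last assertion follows from Lemmas \ref{frames} and \ref{Hochster}.
\end{proof}

\subsection{Uniformizations of the base and the fibers}

\begin{thm}\label{fibthm}
If $K_X$ is not nef, then $M$ is of type {\rm (III$_q$)}, where $q=\dim Y$.
\end{thm}

\begin{proof}
\emph{Step 1. The base.}
Let $D$ be a germ of a transversal to a leaf of $\GG$. The map $\bar f|_D$ is finite, and it is preserved by the holonomy group $H$ of the leaf. Hence $H$ is finite. The induced foliation on the compact manifold $C/\R_{>0}$ has compact leaves. By the Reeb stability theorem \cite[Chapter 2]{MM}, the charts $D/H$ define an orbifold $Z$ with coarse space $Y$, and $C\to Z$ is a $C^\infty$ fiber bundle in the sense of orbifolds.

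By \eqref{normal} and Lemma \ref{Chern}, we have $f^*c(Z)=(1+u_\lambda)^{q+1}$. Since $f$ is a surjective morphism of projective orbifolds, $f^*$ is injective on rational cohomology. Thus $c(Z)=(1-h)^{q+1}$. If $q\ge1$, Theorem \ref{Yau} shows that the universal covering of $Z$ is $B=B^q$. If $q=0$, we let $B$ be a point.

We obtain a holomorphic submersion $\varpi:\widetilde M\to B$ which is a $C^\infty$ fiber bundle. As $B$ is contractible, its fibers are simply connected, and so they are copies of $\C^{p+1}\setminus\{0\}$. The leaves have finite fundamental groups, so $\theta$ generates an action of a finite covering of $\C^*$ on $\widetilde M$. The quotient is a proper smooth family of Fano orbifolds over $B$.

\smallskip
\emph{Step 2. Adding the zero section.}
Fix a fiber of $\varpi$, with homogeneous coordinates $w_0,\dots,w_p$. They are sections of ample line bundles over a Fano orbifold, and these bundles have $H^1=0$ by the Kodaira vanishing theorem. Hence the $w_i$ extend to homogeneous holomorphic functions on $\varpi^{-1}(B')$ for a neighborhood $B'$ of the given point. By properness, after shrinking $B'$ we obtain an equivariant isomorphism
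\[
(\varpi,w_0,\dots,w_p):\varpi^{-1}(B')\longrightarrow B'\times(\C^{p+1}\setminus\{0\}).
\]
Since $p\ge1$, the transition maps extend across $B'\times\{0\}$ by Hartogs' theorem. Thus $\widetilde M$ is the complement of a section in a $\C^{p+1}$-bundle $\overline M\to B$. The group $\Lambda=\pi_1(M)$ preserves $\GG$ and commutes with $\theta$, and its action extends to $\overline M$. Let $W\to B$ be the vertical tangent bundle of $\overline M$ along this section.

\smallskip
\emph{Step 3. Linearization.}
The restriction of $\pi_+(\widehat\nabla-\xi\otimes\id)$ to the leaves of $\GG\cong E_+$ does not depend on the choice of $\xi$. Hence it is a holomorphic affine connection along the fibers of $\varpi$, and it is invariant under $\theta$ and $\Lambda$. It extends to $\overline M$ by Hartogs' theorem. Its fiberwise exponential map identifies a neighborhood of the zero section in $W$ with a neighborhood of $B$ in $\overline M$.

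This identification commutes with the $\C^*$-actions, which contract both spaces to $B$. So it extends uniquely to an equivariant isomorphism $W\cong\overline M$. By construction this isomorphism is also $\Lambda$-equivariant. Thus $\widetilde M=W\setminus B$, and $\Lambda$ acts by vector bundle automorphisms.

\smallskip
\emph{Step 4. The connection on $W\otimes\tau$.}
On $\widetilde M$, we have $E_+\cong\varpi^*W$, and $\det E_\lambda\cong\varpi^*K_B^{-1}$ by \eqref{normal}. Over $\widehat C$, the connections $\pi_+\widehat\nabla$ and $\pi_\lambda\widehat\nabla$ give holomorphic connections on $E_+$ and $\det E_\lambda$. By \eqref{basic}, their derivatives along $e$ act on invariant sections as multiplication by $1$ and $q+1$, respectively.

Therefore the derivative along $e$ of the induced connection on
\[
E_+\otimes(\det E_\lambda)^{-1/(q+1)}=\varpi^*(W\otimes\tau)
\]
vanishes on invariant sections. So this connection descends to a $\Lambda$-invariant holomorphic connection over $\widetilde M$. We extend it to $W$ by Hartogs' theorem and restrict it to the zero section.
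\end{proof}

\subsection{Classifications}

\begin{proof}[Proof of Theorem \ref{main}]
The necessity follows from Theorems \ref{nefthm} and \ref{fibthm}. Manifolds of type (I) or (II) have flat torsion-free holomorphic affine connections, which come from the coordinates $(z,w)$ and $y$ respectively.

Let $M$ be of type (III$_q$). Denote by $\nabla'$ the pull-back to $\NN_q$ of the given connection on $W\otimes\tau$, and by $P$ the total space of the pulled-back bundle. The group $\C^*$ acts on $P$ by $(y,v)\mapsto(ty,tv)$, and $P/\C^*=\operatorname{Hom}(\tau,W\otimes\tau)=W$. Let $e$ be the generator of this action.

By means of $\nabla'$, the bundle $TP$ is the direct sum of the pull-backs of $T\NN_q$ and $W\otimes\tau$. The flat connection of $\NN_q$ and $\nabla'$ define a holomorphic connection on this sum, and it satisfies $\nabla e=\id$. Its torsion is given by the curvature of $\nabla'$. This curvature comes from $B^q$, so the torsion vanishes when one argument is $e$. Hence the symmetrized connection is torsion-free and $\C^*$-invariant, and it still satisfies $\nabla e=\id$. It induces a projective connection on $W$.

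Every element of $\Lambda$ lifts to an automorphism of $P$ which acts on $\NN_q$ by an element of $U(q,1)$ and preserves $\nabla'$. Thus the projective connection descends to $M$.
\end{proof}

\begin{remark}
The types are mutually exclusive. Indeed, $W$ is holomorphically trivial over the ball, so the universal coverings are $\C^{n+1}$, $B^n\times\C$ and $B^q\times(\C^{n+1-q}\setminus\{0\})$. These are distinguished by their homotopy types and by the existence of non-constant bounded holomorphic functions.
\end{remark}

\begin{proof}[Proof of Corollary \ref{affine}]
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are clear. Assume (1). The symmetrized connection defines a projective connection, so the preceding results apply. Averaging the affine connection over $S^1$ and applying \eqref{res} to $TC$, we see that $c_1(X)$ is a multiple of $\ell$. If $K_X$ is nef, then $M$ is of type (I) or (II). Otherwise $u_\lambda$ is a multiple of $\ell$ which vanishes on a curve. Hence $u_\lambda=0$ and $q=0$.
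\end{proof}

\begin{example}\label{ex}
Let $1\le q\le n-1$, and let $Z=\Gamma\backslash B^q$ for a torsion-free cocompact lattice $\Gamma\subset SU(q,1)$. Then $\tau$ descends to an ample line bundle over $Z$. Put $W=(\tau^{-1})^{\oplus(n+1-q)}$. The complement of the zero section in $W$ is the cone over $Z\times\mathbb P^{n-q}$ with $L=\tau\boxtimes\OO(1)$. Its quotient by the multiplication by $1/2$ is a Vaisman manifold of type (III$_q$). It has a flat projective connection and no holomorphic affine connection. The associated Sasakian manifold is a quotient of $S^{2n+1}\setminus S^{2q-1}$, one of the spherical CR manifolds of Burns and Shnider \cite{BS}. We can replace the trivial bundle $W\otimes\tau$ by any unitary flat bundle over $Z$.
\end{example}

\begin{remark}
Theorem \ref{main} classifies the manifolds and not the connections on them. For $q\ge2$, we do not decide whether the connection on $W\otimes\tau$ can always be chosen flat. Our proof does not apply to locally conformally K\"ahler manifolds without potential, such as Inoue surfaces.
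\end{remark}

Finally, let $M$ be a compact Vaisman threefold with a holomorphic projective connection. It is of type (I), (II), (III$_0$) or (III$_1$). In the first three cases it has a flat torsion-free affine connection. In the last case $B^1$ is a curve, so every holomorphic connection on $W\otimes\tau$ is flat. Then the connection on $P$ in the proof of Theorem \ref{main} is flat, and so is the projective connection which it induces. This proves Corollary \ref{three}.

\end{document}
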